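# Principal Components under the Trimmed Squared Error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mallat and Zeitouni conjectured that the Karhunen–Loève basis minimizes the mean squared error when a Gaussian vector is approximated by its $h$ largest coefficients. This error is the trimmed $\ell_1$ penalty of the squared coefficients. The conjecture is known for $h=1$, and otherwise only up to multiplicative constants. We prove it exactly whenever the eigenvalues satisfy $\lambda_{h-m+1}\le 2\lambda_{h+m}$, where $m$ is an absolute constant. Nothing else is assumed about the dimension, the condition number or the spectrum. Consequently, for Brownian motion, and for every Gaussian process with $\lambda_{j+1}/\lambda_j\to1$, the Karhunen–Loève basis is exactly optimal for all large $h$. We also settle the case in which a single coefficient is discarded. The full conjecture remains open, but any counterexample must have $h$ within $m$ of an end of the spectrum or of a sharp drop in it.

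## 1 Introduction

A random signal can be compressed by expanding it in an orthonormal basis and storing $h$ coefficients. If their positions are fixed in advance, the best basis is the Karhunen–Loève (KL) basis, which diagonalizes the covariance. In *nonlinear* approximation one stores the $h$ largest coefficients of each realization instead. Mallat and Zeitouni (2011), in a note dating from 2000, conjectured that the KL basis is still the best one for Gaussian signals. The question also appears in the problem list of Bandeira (2016).

Mallat and Zeitouni proved the case $h=1$ using the inequality of Šidák (1967). Litvak and Tikhomirov (2018), building on Gordon et al. (2006), showed that the KL error is within an absolute constant factor of the optimum. Recently, Gao et al. (2026) showed that the energy retained by the KL basis is within a factor $1+O(h^{-1/2})$ of the optimum. Both approximate results use only the one-dimensional marginals of the competing coefficients. The exact inequality also requires control of their dependence.

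We approach the problem through the trimmed $\ell_1$ penalty (Gotoh et al., 2018; Bertsimas et al., 2017), which exempts $h$ entries of a vector. Yun et al. (2018) analyze this penalty in $M$-estimation by treating the exempt set as an auxiliary variable and controlling every choice of it with a dual witness. Our proof counts large coordinates at each point of a lattice and uses a space of polynomials to bound the counts.

**Contributions:**

- We prove the Mallat–Zeitouni inequality, and identify the minimizers in the nonsingular case, whenever the expected number of principal components near the trimming level exceeds an absolute constant.
- We compare an arbitrary nondegenerate Gaussian vector with two independent ones, level by level. Both comparisons are equalities when the covariance is diagonal.
- We deduce that the KL basis is exactly optimal at all large $h$ for processes with polynomially decaying spectra. For an arbitrary spectrum, at most $O(1+\log(\lambda_1/\lambda_H))$ values $h\le H$ can be exceptions.
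- We prove the conjecture for $h=p-1$ and every covariance on $\mathbb R^p$. This completes dimension three.

## 2 Trimmed Approximation Error

For $\theta\in\mathbb R_+^p$ and an integer $1\le h<p$, the trimmed $\ell_1$ penalty is
$$\mathcal R(\theta;h)=\min\Big\{\sum_j w_j\theta_j:\ w\in[0,1]^p,\ \mathbf 1^\top w\ge p-h\Big\}.$$
Its complement $\mathcal T(\theta)=\|\theta\|_1-\mathcal R(\theta;h)$ is the sum of the $h$ largest entries. With $N_t(\theta)=\#\{j:\theta_j>t\}$, we have
$$\mathcal T(\theta)=\int_0^\infty\min\{N_t(\theta),h\}\,dt,\qquad \mathcal T(\theta)\le ht+\sum_j(\theta_j-t)_+\quad(t\ge0).\tag{1}$$
If $\Theta_j$ is the $h$-th largest of the entries other than $\theta_j$, then
$$\mathcal T(\theta)=\mathcal T(\theta_{-j})+(\theta_j-\Theta_j)_+ .\tag{2}$$

Let $Y\sim N(0,\Sigma)$ be the coefficients of the signal in some orthonormal basis, and let $Y^2$ be their entrywise squares. The approximation error and the retained energy are
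$$\mathcal E_h(\Sigma)=\mathbb E\,\mathcal R(Y^2;h),\qquad G(\Sigma)=\mathbb E\,\mathcal T(Y^2)=\operatorname{tr}\Sigma-\mathcal E_h(\Sigma).$$
Let $\lambda_1\ge\dots\ge\lambda_p$ be the eigenvalues of $\Sigma$, and put $\Lambda=\operatorname{diag}(\lambda_j)$. The conjecture states that
$$\mathcal E_h(\Sigma)\ge\mathcal E_h(\Lambda).\tag{3}$$
This is trivial when $h\ge\operatorname{rank}\Sigma$. Throughout, $g,g_1,g_2,\dots$ are independent standard normal variables with density $\varphi$, and
$$q(x,t)=\mathbb P(xg^2>t).$$

**Example 1: Brownian motion.** On $L^2[0,1]$ the eigenvalues are $\lambda_j=\pi^{-2}(j-\frac12)^{-2}$, and the KL basis consists of sines. Here (3) says that no other orthonormal basis, wavelets included, has a smaller $h$-term error.

**Example 2: Block transforms.** For $n$ independent copies of a Gaussian vector, (3) says that applying the KL transform to each copy is as good as any joint orthogonal transform of all copies.

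**Relationship with Šidák's inequality.** One would like to replace $Y$ by independent coordinates with the same variances and then apply majorization. An example of van Handel, reported by Mallat and Zeitouni (2011), shows that this replacement can decrease $G$. Our comparisons therefore modify the variances.

**Relationship with thresholding.** Gao et al. (2026) take expectations in the inequality in (1). The resulting bound is generally strict even for $\Sigma=\Lambda$, so it cannot prove (3) alone. We use it to locate the trimming level of a hypothetical counterexample.

## 3 Optimality Guarantees for the Karhunen–Loève Basis

For $h<\operatorname{rank}\Sigma$, define the *trimming level* $t_h>0$ and the number $\Delta_h$ by
$$\sum_j q(\lambda_j,t_h)=h,\qquad \Delta_h=h-\sum_j q(\lambda_j,2t_h).$$
Thus $\Delta_h$ is the expected number of principal components with energy between $t_h$ and $2t_h$. It depends only on the spectrum.

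**Theorem 1.** *There is an absolute constant $\Delta_0$ with the following property. For every $p$, every $p\times p$ covariance $\Sigma$ and every $h<\operatorname{rank}\Sigma$ with $\Delta_h>\Delta_0$:*

1. *$\mathcal E_h(\Sigma)\ge\mathcal E_h(\Lambda)$;*
2. *if $\Sigma$ is nonsingular, equality holds only when $\Sigma$ is diagonal.*

**Remarks.** The spectrum may span any number of scales. A coordinate of very small variance is retained only on an extremely rare event. If two bases differ only in such coordinates, that event decides the comparison, so no additive error can be tolerated. Our $\Delta_0$ is effective but very large.

The next theorem handles these rare events.

**Theorem 2.** *Let $Y\sim N(0,\Sigma)$ with $\Sigma\succ0$. Let $\sigma_a=\Sigma_{aa}$ and $0<v_a\le\operatorname{Var}(Y_a\mid Y_1,\dots,Y_{a-1})$. Put*
$$\theta^+=(\sigma_a^2g_a^2/v_a)_{a\le p},\qquad \theta^-=(v_ag_a^2)_{a\le p}.$$
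*Then, for every $t>0$ and every integer $h\ge1$:*

1. *$\mathbb E\,(h-N_t(Y^2))_+\ge\mathbb E\,(h-N_t(\theta^+))_+$;*
2. *$\mathbb E\,(N_t(Y^2)-h)_+\ge\mathbb E\,(N_t(\theta^-)-h)_+$.*

**Remarks.** Part 2 is a standard conditioning argument. Part 1 combines several known devices. Large coordinates become descents of a quadratic form on a grid, as in the plank lemma of Bang (1951). The polynomial witness is adapted from Hambardzumyan et al. (2020), who used it to reprove bootstrap percolation bounds of Morrison and Noel (2018). We count its dimension using lexicographic standard monomials (Cerlienco and Mureddu, 1995) and nearest-plane rounding (Babai, 1986).

### 3.1 Slowly Decaying Spectra

The hypothesis of Theorem 1 can be checked from two eigenvalues.

**Corollary 1.** *There is an absolute constant $m$ such that, for every covariance:*

(a) *if $m\le h\le p-m$ and $0<\lambda_{h-m+1}\le2\lambda_{h+m}$, then (3) holds;*

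(b) *for every $H\le\operatorname{rank}\Sigma$, the KL basis is optimal for all but at most $2m(1+\log_2(\lambda_1/\lambda_H))$ values $h\le H$.*

**Corollary 2.** *Let $X$ be a centered Gaussian element of a separable real Hilbert space, with covariance eigenvalues $\lambda_1\ge\lambda_2\ge\dots>0$. If $h\ge m$ and $\lambda_{h-m+1}<2\lambda_{h+m}$, then the KL basis minimizes the mean squared best $h$-term error over all orthonormal bases. If $\lambda_{j+1}/\lambda_j\to1$, this holds for all sufficiently large $h$.*

**Corollary 3.** *Inequality (3) holds for $h=p-1$ and every covariance.*

**Remarks.** Corollary 2 covers every spectrum with $\lambda_j\sim cj^{-\alpha}(\log j)^\beta$ and $\alpha>1$. In Example 1 it applies to all $h\ge6m$. In Example 2, $\Delta_h$ is proportional to $n$ when $h/n$ is fixed, so Theorem 1 applies for large $n$. Corollary 3 and the known case $h=1$ give the conjecture for $p\le3$.

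### 3.2 A Peeling Procedure

Theorem 2 loses too much when $\Sigma$ is nearly singular. We therefore remove coordinates one at a time, raising the smallest eigenvalues before each removal. Write $S\vee c$ for the matrix obtained from $S$ by replacing each eigenvalue $x$ with $\max\{x,c\}$. Fix $s_0=1/500$.

> **Algorithm 1: Peeling**
>
> **Input:** $\Sigma\succ0$, scaled so that $t_h=1$.
>
> **Initialize:** $S=\Sigma$ and $s=\min\{s_0,\lambda_p\}$.
>
> **While** $S$ is nonempty:
> - *Lift.* Find $s'\in[s,s_0]$ with $s'=\min\{s_0,\min_a(S\vee0.8s')_{aa}\}$. Replace $(S,s)$ by $(S\vee0.8s',\,s')$.
> - *Remove.* Choose $a$ minimizing $S_{aa}$. Record $\sigma_a=S_{aa}$ and $v_a=1/(S^{-1})_{aa}$. Delete row and column $a$.
>
> **Output:** $(\sigma_a,v_a)_{a\le p}$.

Before each lift we have $s\le\min\{s_0,\min_aS_{aa}\}$, so $s'$ exists by the intermediate value theorem. To prove Theorem 1, we attach to the procedure a potential that starts at $G(\Lambda)$ and ends at or above $G(\Sigma)$. We then show that, for a counterexample, this potential would decrease.

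## 4 Concluding Remarks

We have shown that principal components are exactly optimal for nonlinear approximation wherever the spectrum varies slowly around the cutoff. This falls short of the full Mallat–Zeitouni conjecture. The case $\Delta_h\le\Delta_0$ with $2\le h\le p-2$ remains open, and it includes $p=4$, $h=2$. In that case the $h$-th largest energy need not concentrate, and our estimate of the loss in Theorem 2 is insufficient.

# Supplementary Materials

## 5 Proofs

### 5.1 Auxiliary Lemmas

We say that a function $\psi$ *crosses at $c$* if $(x-c)(\psi(x)-\psi(c))\ge0$ for all but finitely many $x$ in the range considered.

**Lemma 1 (interlacing).** *Let $x_1\ge y_1\ge x_2\ge\dots\ge y_{n-1}\ge x_n>0$, and set $y_0=\infty$, $y_n=0$. Given $c>0$, let $z$ be the decreasing rearrangement of $(y_1,\dots,y_{n-1},c)$, with $z_k=c$. Let $K$ have a positive continuous derivative, and define*
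$$b_j=K(x_j)-K(z_j),\qquad z_j(\rho)=K^{-1}\big(K(z_j)+\rho b_j\big),\quad 0\le\rho\le1.$$

(a) *Each $z_j(\rho)$ lies in $[y_j,y_{j-1}]$, and $b_j(z_j(\rho)-c)\ge0$. Moreover $b_j\ge0$ for $j<k$, and $b_j\le0$ for $j>k$.*

(b) *Suppose $\sum_jb_j=0$. If $f$ is continuous and piecewise $C^1$, and $f'/K'$ crosses at $c$, then $\sum_jf(x_j)\ge\sum_{j<n}f(y_j)+f(c)$.*

*Proof.* For $j<k$ we have $c\le z_j=y_j\le x_j$. For $j>k$ we have $x_j\le y_{j-1}=z_j\le c$. Both $x_k$ and $z_k=c$ lie in $[y_k,y_{k-1}]$. This gives (a). For (b), put $\psi=f'/K'$. Then
$$\frac d{d\rho}\sum_jf(z_j(\rho))=\sum_jb_j\psi(z_j(\rho))\ge\psi(c)\sum_jb_j=0.\qquad\blacksquare$$

**Lemma 2 (counts).** *Let $N_t$ be a sum of independent Bernoulli variables with means $\pi_i(t)=\omega_iq(x_i,t)$, where $x_i>0$ and $0<\omega_i\le1$. Consider $t>0$ such that $x_i\le t$ whenever $\omega_i<1$. Then $-t\frac d{dt}\log\frac{\pi_i}{1-\pi_i}\ge\frac14$ for each $i$. For every monotone $f$,*
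$$t\,\Big|\frac d{dt}\mathbb Ef(N_t)\Big|\ge\tfrac14\,\big|\operatorname{Cov}(N_t,f(N_t))\big|.$$

*Proof.* Put $\tau=\sqrt{t/x_i}$ and $q=q(x_i,t)$. The first quantity equals $\tau\varphi(\tau)/(q(1-\omega_iq))$. If $\tau\ge1$, it is at least $\frac12$, because $q\le2\varphi(\tau)/\tau$. If $\tau<1$, then $\omega_i=1$ and $1-q\le2\tau\varphi(0)$, so it is at least $e^{-1/2}/2>\frac14$.

Let $I_i$ be the Bernoulli variables. Then
$$\frac d{dt}\mathbb Ef(N_t)=\sum_i\operatorname{Cov}(I_i,f(N_t))\,\frac d{dt}\log\frac{\pi_i}{1-\pi_i},$$
and all the covariances have the same sign. $\blacksquare$

For $0<s\le s_0$, let $\omega_s$ be the continuous function that is $0$ on $[0,0.8s]$, linear on $[0.8s,0.9s]$ and $1$ on $[0.9s,\infty)$. Let $K_s$ be a primitive of $\min\{x/s,2\}^3$.

Let $\Theta\ge0$ be independent of $g$, with distribution function $F$. Put $u(x)=\mathbb E(xg^2-\Theta)_+$, and let $Z\sim\chi_3^2$. Since $Z$ is the size-biased version of $g^2$, differentiation gives
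$$u'(x)=\mathbb EF(xZ),\qquad u''(x)=\frac{\mathbb E[(Z-3)F(xZ)]}{2x}=x^{-5/2}\,\mathbb E\big[\Theta^{3/2}\varphi(\sqrt{\Theta/x})\big].\tag{4}$$
Call $\Theta$ *steep at $s$* if
$$F(53x)\le\mathbb P(Z>106)\,F(106x)\quad\text{for all }x\in[0.8s,2s].$$
Every constant $\Theta\ge\frac12$ is steep, since $106s_0<\frac12$.

**Lemma 3 (marginal gains).** *Suppose $\Theta$ is steep at $s$. On the range $x\ge0.8s$:*

(a) *$(\omega_su)'$ crosses at every $\sigma\ge s$;*

(b) *$(\omega_su)'/K_s'$ crosses at every $d\in[s,2s]$;*

(c) *if $s=s_0\le\sigma$ and $\mathbb P(\frac12\le\Theta\le2)\ge\frac12$, then*
$$|(\omega_su)'(x)-u'(\sigma)|\ge c_1|x^{-3/2}-\sigma^{-3/2}|,$$
*where $c_1\in(0,1)$ is an absolute constant.*

*Proof.* For $x\in[0.8s,2s]$, (4) gives
$$2\big(xu''(x)-25u'(x)\big)=\mathbb E[(Z-53)F(xZ)]\ge53\,\mathbb P(Z>106)F(106x)-53F(53x)\ge0.$$
Hence $u'(x)/x^{25}$ is nondecreasing on this interval. Also $u'$ is nondecreasing everywhere, and $K_s'$ is constant beyond $2s$. This proves (a) and (b) for $x>0.9s$.

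For $0.8s<x<0.9s$, the bound $u(x)\le xu'(x)$ gives $(\omega_su)'(x)\le10u'(x)$. Therefore
$$(\omega_su)'(x)\le10(0.9)^{25}u'(s)\le\tfrac34u'(\sigma),\qquad \frac{(\omega_su)'(x)}{K_s'(x)}\le10(0.9)^{22}\frac{u'(d)}{K_s'(d)}\le\frac{u'(d)}{K_s'(d)}.$$
This completes (a) and (b).

In case (c), (4) bounds $x^{5/2}u''(x)$ below by a positive absolute constant for $x\ge0.9s_0$. Integration gives the claim in that range. For $0.8s_0<x<0.9s_0$, the left side of the claim is at least $u'(\sigma)/4\ge\mathbb P(Z>2/s_0)/8$, while $|x^{-3/2}-\sigma^{-3/2}|\le(0.8s_0)^{-3/2}$. $\blacksquare$

### 5.2 Proof of Theorem 1

Both $\Delta_h$ and $\mathcal E_h$ are continuous under the perturbation $\Sigma+\varepsilon I$, so it suffices to treat $\Sigma\succ0$. Scale so that $t_h=1$, and write $\Delta=\Delta_h$. Assume for contradiction that
$$\Sigma\text{ is not diagonal and }G(\Sigma)\ge G(\Lambda).\tag{5}$$
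Put $\delta=c_1/20$, $t_-=1-3\delta$ and $t_+=1+2\delta$. Step 4 fixes a large absolute constant $L$, and $\Delta_0\ge8$ is then chosen large in terms of $\delta$ and $L$.

Run Algorithm 1. At a removal, write $\sigma,v$ for the recorded values and put $d=\sigma^2/v$. Let $x_1\ge\dots\ge x_n$ be the eigenvalues of $S$ before the removal, and $y_1\ge\dots\ge y_{n-1}$ those after it. They interlace, and
$$\sigma=\sum x_j-\sum y_j,\qquad v=\frac{\prod x_j}{\prod y_j},\qquad s=\min\{s_0,\sigma\},\qquad 0.8s\le x_n\le v\le\sigma.\tag{6}$$

**Step 1: The potential.** To each state of the algorithm attach a vector $\xi$ of $p$ independent nonnegative variables.

- An eigenvalue $x$ of $S$ contributes a variable with tail $\omega_s(x)q(x,t)$.
- A removed coordinate $a$ contributes a variable with tail $q(\sigma_a^2/v_a,t)$ for $t<t_+$ and tail $q(v_a,t)$ for $t\ge t_+$.

Define
$$\Psi=\mathbb E\,\mathcal T(\xi)+\sum_{a\text{ removed}}\int_{t_+}^\infty\big(q(\sigma_a,t)-q(v_a,t)\big)\,dt.$$
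Initially $\Psi=G(\Lambda)$. A lift increases no tail, because raised eigenvalues get weight zero and $\omega_s$ is nonincreasing in $s$. So lifts do not increase $\Psi$.

Let $\tilde\Sigma$ be $\Sigma$ plus all the positive semidefinite increments made by the lifts, padded with zeros. The map $y\mapsto\mathcal T(y^2)$ is convex, so $G(\tilde\Sigma)\ge G(\Sigma)$ by Jensen's inequality.

Number the coordinates in reverse order of removal. Lifts after the removal of $a$ affect only coordinates $1,\dots,a-1$. Hence $\tilde\Sigma_{aa}=\sigma_a$, and under $\tilde\Sigma$ the conditional variance of coordinate $a$ given its predecessors is at least $v_a$.

Apply Theorem 2 to $\tilde\Sigma$ inside the integral (1). For $t<t_+$ use $\min\{N,h\}=h-(h-N)_+$, and for $t\ge t_+$ use $\min\{N,h\}=N-(N-h)_+$. This gives
$$\Psi_{\rm final}\ge G(\tilde\Sigma)\ge G(\Sigma).\tag{7}$$

**Step 2: The gap in the threshold bound.** Let $u_t(x)=\mathbb E(xg^2-t)_+$, and set
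$$\phi_\Lambda(t)=ht+\sum_ju_t(\lambda_j),\qquad\phi_D(t)=ht+\sum_au_t(\Sigma_{aa}),\qquad\Gamma=\phi_\Lambda(1)-G(\Lambda).$$
Writing $N_t=\#\{j:\lambda_jg_j^2>t\}$, we have
$$\Gamma=\int_0^1\mathbb E(h-N_t)_+\,dt+\int_1^\infty\mathbb E(N_t-h)_+\,dt.$$
Since $\mathbb EN_1=h$, both integrands are at most $\frac12\sqrt{\operatorname{Var}N_1}$. For $t\ge2$,
$$\operatorname{Cov}(N_t,(N_t-h)_+)\ge(h-\mathbb EN_t)\,\mathbb E(N_t-h)_+\ge8\,\mathbb E(N_t-h)_+.$$
By Lemma 2, $t^2\,\mathbb E(N_t-h)_+$ is nonincreasing there. Thus $\Gamma\le2\sqrt{\operatorname{Var}N_1}$.

Let $\pi=q(\lambda_j,1)$ and $\pi'=q(\lambda_j,2)$. Lemma 2 gives $\pi'(1-\pi)\le2^{-1/4}\pi(1-\pi')$, so $\pi-\pi'\ge\pi(1-\pi)/7$. Summing over $j$,
$$\operatorname{Var}N_1\le7\Delta,\qquad\Gamma\le6\sqrt\Delta.\tag{8}$$

By (1) and (5), $\phi_D(t)\ge G(\Lambda)$ for all $t$. For $t\ge1$, the function $t^{3/2}u_1-u_t$ is convex by (4). The eigenvalues of $\Sigma$ majorize its diagonal, so
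$$\phi_\Lambda(t)-\phi_D(t)\le t^{3/2}\big(\phi_\Lambda(1)-\phi_D(1)\big)\le3\Gamma\qquad(1\le t\le2).\tag{9}$$

**Step 3: The trimming level stays near $1$.** For a state of the algorithm, let
$$\phi(t)=ht+\sum_{a\text{ removed}}u_t(\sigma_a)+\sum_{x\in\operatorname{spec}S}\omega_s(x)u_t(x),$$
with eigenvalues counted by multiplicity. Then $\phi'=h-M$, where
$$M(t)=\sum_{a\text{ removed}}q(\sigma_a,t)+\sum_{x\in\operatorname{spec}S}\omega_s(x)q(x,t).$$
Each $q(x,\cdot)$ is decreasing and convex, so $\phi'$ is nondecreasing and concave.

Fix $t\ge\frac12$. Lifts do not increase $\phi(t)$. Neither do removals, by Lemma 3(a) and Lemma 1(b) with $K(x)=x$ and $c=\sigma$. The initial value is $\phi_\Lambda(t)$, and the final value is at least $\phi_D(t)$. So in every state,
$$G(\Lambda)\le\phi_D(t)\le\phi(t)\le\phi_\Lambda(t)\qquad(t\ge\tfrac12).$$

We have $\phi_\Lambda'(1)=0$ and $\phi_\Lambda'(2)=\Delta$, so concavity gives $\phi_\Lambda(1+\delta)-\phi_\Lambda(1)\ge\delta^2\Delta/2$. Using (9),
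$$\phi'(1+\delta)\ge\frac{\phi(1+\delta)-\phi(1)}\delta\ge\frac{\delta\Delta}2-\frac{3\Gamma}\delta,\qquad\phi'(1-\delta)\le\frac{\phi(1)-\phi(1-\delta)}\delta\le\frac\Gamma\delta.$$
Concavity also gives $\phi'(t_-)\le2\phi'(1-\delta)-\phi'(1+\delta)\le5\Gamma/\delta-\delta\Delta/2$. By (8), if $\Delta_0$ is large enough, every state satisfies
$$M(t_-)\ge h+L+2,\qquad M(1+\delta)\le h-L-2.\tag{10}$$

**Step 4: The random threshold.** Consider the state just before a removal. Move each eigenvalue $x_j$ anywhere within $[y_j,y_{j-1}]$, and delete one of the variables attached to the eigenvalues. Let $\Theta$ be the $h$-th largest of the remaining $p-1$ variables. We claim that, for a large absolute $L$,
$$\Theta\text{ is steep at }s,\qquad\mathbb P(\tfrac12\le\Theta\le t_+)\ge\tfrac12,\qquad\mathbb E\big|\Theta^{3/2}-t_+^{3/2}\big|\le c_1.\tag{11}$$

The function $x\mapsto\omega_s(x)q(x,t)$ is nondecreasing with values in $[0,1]$, and the intervals $[y_j,y_{j-1}]$ do not overlap. So the moves change the expected number of variables above $t$ by at most one. The deletion changes it by at most one more. Since $v_a\le\sigma_a\le\sigma_a^2/v_a$, (10) shows that this expected number is at least $h+L$ for $t\le t_-$.

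The event $\{\Theta\le t\}$ says that fewer than $h$ variables exceed $t$. Lemma 2, with variables of weight zero discarded, therefore gives $tF'(t)\ge\frac L4F(t)$ on $[s,t_-]$. Hence
$$F(t)\le(t/t')^{L/4}F(t')\qquad(s\le t\le t'\le t_-).$$
The formulas defining the tails on $[t_+,\infty)$ extend to $[1+\delta,\infty)$, and their sum there is at most $h-L$. Applying Lemma 2 to the complementary event gives
$$1-F(t)\le\big((1+\delta)/t\big)^{L/4}\qquad(t\ge t_+).$$

For $x\in[0.8s,2s]$, both $53x$ and $106x$ lie in $[s,t_-]$. So $\Theta$ is steep once $2^{-L/4}\le\mathbb P(Z>106)$. The two tail bounds also give
$$\mathbb P(\tfrac12\le\Theta\le t_+)\ge1-o(1),\qquad \mathbb E|\Theta^{3/2}-t_+^{3/2}|\le t_+^{3/2}-t_-^{3/2}+o(1)\le10\delta+o(1).$$
The error terms depend only on $\delta$ and $L$, and vanish as $L\to\infty$. This proves (11).

**Step 5: Removals decrease the potential.** Take a path from Lemma 1, with $c$ and $K$ to be chosen. Let $\Psi(\rho)$ be the potential before the removal, with each $x_j$ replaced by $z_j(\rho)$. Thus $\Psi(1)$ is the actual potential before the removal.

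Let $\Theta_{j,\rho}$ be the $h$-th largest variable other than the one attached to $z_j(\rho)$. Put $u_{j,\rho}(x)=\mathbb E(xg^2-\Theta_{j,\rho})_+$. By (2), for all but finitely many $\rho$,
$$\Psi'(\rho)=\sum_jb_j\,\frac{(\omega_su_{j,\rho})'}{K'}\big(z_j(\rho)\big).$$
The variables attached to $z_1(\rho),z_2(\rho),\dots$ are stochastically decreasing. So $\Theta_{j,\rho}$ is stochastically at most $\Theta_{k,\rho}$ for $j<k$, and at least $\Theta_{k,\rho}$ for $j>k$. The quantity $(\omega_su)'=\omega_s'u+\omega_su'$ is nonincreasing in $\Theta$. The signs of the $b_j$ in Lemma 1(a) now give
$$\Psi'(\rho)\ge\sum_jb_j\,\frac{(\omega_su_{k,\rho})'}{K'}\big(z_j(\rho)\big).\tag{12}$$
Each $\Theta_{k,\rho}$ satisfies (11).

For $c\ge s$, write $\Psi[c]$ for $\Psi(0)$, the potential with eigenvalue list $(y,c)$. Let $F$ be the distribution function of $\Theta=\Theta_{k,0}$, which does not depend on $c$. By (2), an independent variable with tail $\pi(t)$ adds $\int_0^\infty\pi F\,dt$ to $\mathbb E\mathcal T$. Hence the potential $\Psi_{\rm new}$ after the removal satisfies
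$$\Psi_{\rm new}-\Psi[\sigma]=\int_0^{t_+}\big(q(d,t)-q(\sigma,t)\big)F\,dt+\int_{t_+}^\infty\big(q(\sigma,t)-q(v,t)\big)(1-F)\,dt.\tag{13}$$

**i) $\sigma>s_0$.** Take $c=\sigma$ and $K(x)=x$, so that $\sum b_j=0$. By (12) and Lemma 3(a),(c),
$$\Psi(1)-\Psi[\sigma]\ge c_1\sum_j\int_{z_j}^{x_j}\big(\sigma^{-3/2}-x^{-3/2}\big)\,dx=2c_1\Big(\sum x_j^{-1/2}-\sum y_j^{-1/2}-\sigma^{-1/2}\Big).$$
Apply Lemma 1(b) with $K=\log$, $c=v$ and $f(x)=x^{-1/2}$. It shows that the right side is at least $2c_1\eta$, where $\eta=v^{-1/2}-\sigma^{-1/2}$.

The density of $|g|$ is less than $1$, and $\sigma^{-1/2}-d^{-1/2}\le\eta$. So both differences of $q$ in (13) are at most $\eta\sqrt t$. By (11),
$$\Psi_{\rm new}-\Psi[\sigma]\le\tfrac23\,\eta\;\mathbb E|\Theta^{3/2}-t_+^{3/2}|\le c_1\eta.$$
Therefore $\Psi_{\rm new}\le\Psi(1)$, with strict inequality if $v<\sigma$.

**ii) $\sigma\le s_0$.** Now $s=\sigma$. Put $\beta=\log(\sigma/v)$, so that $d=\sigma e^\beta$ and $e^\beta\le1.25$ by (6).

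We have $x\,\partial_xq(x,t)=\tau\varphi(\tau)$ with $\tau=\sqrt{t/x}$, so $q(x,t)$ is convex in $\log x$ for $x\le t$. Thus $q(\sigma,t)-q(v,t)\le q(d,t)-q(\sigma,t)$ for $t\ge t_+$. In that range $1-F\le F$ by (11). So (13) gives $\Psi_{\rm new}\le\Psi[d]$.

Next, let $f(x)=K_s(x)+1.95\,\sigma\log x$ and $r=x/\sigma$. For $0.8\le r\le2$,
$$f'(x)-f'(\sigma)=\frac{r-1}r\,\big(r^3+r^2+r-1.95\big).$$
The last factor is positive, and $f'(x)>f'(\sigma)$ for $r>2$ as well. So $f'$ crosses at $\sigma$. Lemma 1(b) with $K(x)=x$ yields
$$\sum K_s(x_j)-\sum K_s(y_j)-K_s(\sigma)\ge1.95\,\sigma\beta.$$
On the other hand,
$$K_s(d)-K_s(\sigma)=\tfrac\sigma4(e^{4\beta}-1)\le\tfrac{\sigma\beta}2(1+e^{4\beta})\le1.73\,\sigma\beta.$$

Take the path with $c=d$ and $K=K_s$. The last two displays give $\sum b_j\ge0.2\,\sigma\beta$. By (12) and Lemma 3(b),
$$\Psi'(\rho)\ge\frac{u_{k,\rho}'(d)}{K_s'(d)}\sum_jb_j.$$
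Since $u_{k,\rho}'(d)>0$, we get $\Psi_{\rm new}\le\Psi[d]\le\Psi(1)$, with strict inequality if $v<\sigma$.

**Step 6: Conclusion.** A lift that changes $S$ leaves an eigenvalue $0.8s'$ smaller than every diagonal entry. So a lift never turns a non-diagonal matrix into a diagonal one. Neither does a removal with $v=\sigma$, since the deleted row then vanishes off the diagonal. As $\Sigma$ is not diagonal, some removal has $v<\sigma$. Hence $\Psi_{\rm final}<G(\Lambda)$, which contradicts (5) and (7). $\blacksquare$

### 5.3 Proof of Theorem 2

By monotonicity we may assume $v_a=\operatorname{Var}(Y_a\mid Y_1,\dots,Y_{a-1})$. Given its predecessors, $Y_a$ is a shifted normal variable of variance $v_a$. A shift can only decrease the probability of a symmetric interval, so
$$\mathbb P(Y_a^2>t\mid Y_1,\dots,Y_{a-1})\ge q(v_a,t).$$
Coupling one coordinate at a time shows that $N_t(Y^2)$ stochastically dominates $N_t(\theta^-)$. This proves part 2. Part 1 rests on a combinatorial lemma.

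**Lemma 4 (witness).** *Let $B\subset\mathbb Z^p$ be finite and totally ordered. For $k\in B$, let $D(k)$ be the number of indices $a$ such that some earlier point of $B$ differs from $k$ only in coordinate $a$. Let $r_a(k_{a+1},\dots,k_p)$ be arbitrary integer-valued functions, and put*
$$E(k)=\#\{a:k_a\ne r_a(k_{a+1},\dots,k_p)\}.$$
*Then $\sum_{k\in B}(h-D(k))_+\ge\sum_{k\in B}(h-E(k))_+$.*

*Proof.* Let $W$ be the space of families $(P_k)_{k\in B}$ of real polynomials of degree less than $h$ such that $P_k(a)=P_{k'}(a)$ whenever $k$ and $k'$ differ only in coordinate $a$. If such a family vanishes at all points before $k$, then $P_k$ has $D(k)$ prescribed distinct roots. Going through $B$ in order gives
$$\dim W\le\sum_{k\in B}(h-D(k))_+.\tag{14}$$
In the language of Section 2, each exempt coordinate costs the witness one dimension, whichever coordinates are exempted.

For the lower bound we construct a set $B^*\subset\mathbb Z_{\ge0}^p$ with two properties:

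- the monomials $k^\alpha$, $\alpha\in B^*$, are linearly independent on $B$;
- $\sum_{\alpha\in B^*}(l-\|\alpha\|_0)_+\ge\sum_{k\in B}(l-E(k))_+$ for every integer $l$.

We use induction on $p$, the case $p=0$ being trivial. Write $k=(k_1,k')$. For $i\ge0$, let $B_i$ be the set of $k'$ for which $B$ has more than $i$ points of the form $(k_1,k')$. Put $B^*=\bigcup_i\{i\}\times B_i^*$.

Suppose $\sum_{i\le I}k_1^iQ_i(k')$ vanishes on $B$, where each $Q_i$ is a combination of the monomials from $B_i^*$. For $k'\in B_I$, this polynomial in $k_1$ has more than $I$ roots, so $Q_I(k')=0$. By induction $Q_I=0$. Descending in $I$ proves the first property.

Let $E'$ be the count defined by $r_2,\dots,r_p$. Among the points of $B$ with a given $k'$, at most one has $E(k)=E'(k')$, and the others have $E(k)=E'(k')+1$. Hence
$$\sum_{B}(l-E)_+\le\sum_{B_0}(l-E')_++\sum_{i\ge1}\sum_{B_i}(l-1-E')_+.$$
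The second property follows by induction.

For $\alpha\in B^*$ and $0\le i<h-\|\alpha\|_0$, consider the family
$$P_k(\zeta)=k^\alpha\,\zeta^i\prod_{a:\,\alpha_a>0}(\zeta-a).$$
It belongs to $W$, because $P_k(a)$ is zero if $\alpha_a>0$ and does not depend on $k_a$ otherwise. These families are linearly independent by the first property. By the second, there are at least $\sum_B(h-E)_+$ of them. Combining this with (14) proves the lemma. $\blacksquare$

Write $Y=\Sigma X$, where $X$ has density proportional to $e^{-Q(x)/2}$ and $Q(x)=x^\top\Sigma x$. The Cholesky factorization gives
$$Q(x)=\sum_av_a\tilde x_a^2,\qquad\tilde x_a=x_a+\sum_{b>a}L_{ba}x_b.$$
So the variables $\tilde X_a$ are independent and $N(0,1/v_a)$. Put $\ell_a=2\sqrt t/\sigma_a$. Then
$$Q(x\pm\ell_ae_a)-Q(x)=2\ell_a\big(\sqrt t\pm(\Sigma x)_a\big).$$
Thus, if $(\Sigma x)_a^2>t$, a step of length $\ell_a$ along coordinate $a$ strictly decreases $Q$.

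Fix $R>0$ and $z\in\prod_a[0,\ell_a)$, and put $x(k)=z+(\ell_ak_a)_a$. Let $B=\{k\in\mathbb Z^p:Q(x(k))\le R\}$, ordered by increasing $Q$ with ties broken arbitrarily. The preceding observation gives $D(k)\ge N_t\big((\Sigma x(k))^2\big)$.

Given $k_{a+1},\dots,k_p$, exactly one integer $k_a$ puts $\tilde x_a$ in $[-\ell_a/2,\ell_a/2)$. Call it $r_a$. Apply Lemma 4, and integrate over $z$ and then over $R$ against $\frac12e^{-R/2}\,dR$. After normalization this gives
$$\mathbb E\,(h-N_t(Y^2))_+\ge\mathbb E\,\big(h-\#\{a:|\tilde X_a|>\ell_a/2\}\big)_+.$$
The events on the right are independent and have probabilities $q(\sigma_a^2/v_a,t)$. This proves part 1. $\blacksquare$

### 5.4 Proof of Corollary 1

Let $\pi_j=q(\lambda_j,t_h)$. By the definition of $t_h$,
$$A:=\sum_{j\le h}(1-\pi_j)=\sum_{j>h}\pi_j.$$
The $\pi_j$ are nonincreasing. So either $\pi_j\ge\frac12$ for all $j\le h$, or $\pi_j<\frac12$ for all $j>h$. In both cases $\sum_j\pi_j(1-\pi_j)\ge A/2$.

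If $\pi_h\ge\frac12$, then $\lambda_h\ge t_h$, and so $\pi_{h+m}\ge\mathbb P(g^2>2)>0.15$. If $\pi_h<\frac12$, then $t_h>0.4\lambda_h$, and so $1-\pi_{h-m+1}\ge\mathbb P(g^2\le0.2)>0.15$. Either way $A\ge0.15m$.

The first inequality in (8) was proved without any assumption on $\Delta$, and it gives $\Delta_h\ge A/14>m/100$. Part (a) follows from Theorem 1 with $m=\lceil100\Delta_0\rceil$.

For (b), every exceptional $h\in[m,H-m]$ has $\log_2(\lambda_{h-m+1}/\lambda_{h+m})>1$. These logarithms are nonnegative, and their sum over $m\le h\le H-m$ is at most $2m\log_2(\lambda_1/\lambda_H)$. Fewer than $2m$ values $h\le H$ lie outside this range. $\blacksquare$

### 5.5 Proof of Corollary 2

Fix an orthonormal basis, and let $\Sigma_p$ be the covariance of the first $p$ coefficients of $X$. By the min–max principle, the $j$-th eigenvalue of $\Sigma_p$ increases to $\lambda_j$. So Corollary 1(a) applies to $\Sigma_p$ for all large $p$, and
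$$G(\Sigma_p)\le\mathbb E\,\mathcal T\big((\lambda_j(\Sigma_p)g_j^2)_{j\le p}\big)\le\mathbb E\,\mathcal T\big((\lambda_jg_j^2)_{j\ge1}\big).$$
Let $p\to\infty$ using monotone convergence, and subtract both sides from $\mathbb E\|X\|^2<\infty$. Finally, $\lambda_{j+1}/\lambda_j\to1$ implies $\lambda_{h-m+1}/\lambda_{h+m}\to1$. $\blacksquare$

### 5.6 Proof of Corollary 3

By continuity assume $\Sigma\succ0$. Fix $t>0$ and let $f(x)=-\log q(x,t)$. Then $xf'(x)=-\tau\varphi(\tau)/\mathbb P(|g|>\tau)$ with $\tau=\sqrt{t/x}$. This is increasing in $x$, because the normal hazard rate is increasing.

Apply Lemma 1(b) to the successive leading principal submatrices of $\Sigma$, with $K=\log$ and $c=v_a=\operatorname{Var}(Y_a\mid Y_1,\dots,Y_{a-1})$. This gives $\prod_aq(v_a,t)\ge\prod_jq(\lambda_j,t)$. By part 2 of Theorem 2 with $h=p-1$,
$$\mathbb P\big(\min_aY_a^2>t\big)\ge\prod_aq(v_a,t)\ge\mathbb P\big(\min_j\lambda_jg_j^2>t\big).$$
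Integrating over $t$ proves (3) for $h=p-1$. $\blacksquare$
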